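# Global Structure of the Posterior in Nuclear PDF Analyses: Existence, Unimodality and Exact Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

The first Markov Chain Monte Carlo (MCMC) determination of nuclear parton distribution functions (nPDFs) used ten parameters, required a cutoff on one of them, and reported a bimodal up-valence posterior for lead. In this work, the global structure of the same likelihood is obtained analytically, for any number of parameters.

We first prove that the Jeffreys prior gives a normalizable posterior, with no cutoff, for the full nonlinear single-nucleus and multi-nuclei fits. We then consider data linear in the nuclear PDFs, which include all the lead data of that analysis, and treat normalization uncertainties exactly. For linear parameterizations, one number per experiment, evaluated at a single stationary point, excludes every other minimum unless some normalization falls below an explicit threshold. The thresholds for a second stationary point and for a better fit are both sharp. The same numbers give a non-asymptotic bound on the $\Delta\chi^2$ tolerance and an exact sampler whose number of trials is bounded independently of the number of PDF parameters.

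Finally, we show that the two reported up-valence modes are one connected region, cut in two by the choice of coordinate. No new fit to data is performed.

## 1 Introduction

Predictions for hard processes on nuclei require nuclear parton distribution functions, whose dependence on the momentum fraction $x$ is inferred from global fits. Nuclear data constrain this dependence only weakly, so the quoted uncertainties depend on the likelihood far from its maximum.

Most analyses use the Hessian method. The recent nCTEQ26 fit, for example, has 36 parameters and takes its tolerance from the asymptotic theorem of Wilks [1]. The Monte Carlo replica method avoids the quadratic expansion, but does not in general reproduce a Bayesian posterior [2].

Direct posterior sampling was carried out for proton PDFs by Risse *et al.* [3], and for nuclear PDFs by Derakhshanian [4] and Derakhshanian *et al.* [5]. The nuclear analysis consists of a `Pb-only` and a `Multi-nuclei` fit, each with ten parameters. The former restricts $a_3^{u_v}$ to $[-300,300]$ and finds two comparably populated regions in this parameter, which are interpreted as distinct physical solutions. Each independent sample costs about 540 evaluations of $\chi^2$, and convergence is assessed by diagnostics.

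Linear [6] and Gaussian-process [7] models reach many more parameters. Their closed Gaussian formulas require the normalization uncertainties to be frozen, as in the $t_0$ prescription [8]. The nCTEQ likelihood instead lets the normalizations float [9], and it is not convex even for a linear model.

Several earlier results are close to ours. Ref. [3] noticed that a sum rule can make a flat-prior posterior non-normalizable. Convexity criteria for a different $\chi^2$ appear in form-factor fits [10]. In computer vision, sums of squared ratios of affine functions are known to have quasi-convex terms [11], and their minima can be verified by proving convexity on a large enough neighborhood [12]. We bring the nCTEQ likelihood into that form. The new ingredient is that each denominator is itself one of the fitted residuals. This gives a test that separates by experiment and has sharp thresholds reaching beyond the region of convexity.

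### Aim of the Paper

The aim is to replace the numerical evidence of Refs. [4,5] on the shape of the posterior by statements proved for any number of parameters. The specific goals are:

- To construct a posterior that needs no cutoff and does not depend on coordinates (Theorem 1).
- To decide when the likelihood can have secondary minima (Proposition 2 and Theorem 3).
- To obtain a guaranteed tolerance and exactly independent samples (Theorems 4 and 5).
- To determine the origin of the reported bimodality (Proposition 6).

### Outline of the Paper

**Section 2** defines the likelihood and the parameterizations. **Section 3** proves the existence of the posterior. **Section 4** develops the uniqueness test, the uncertainty bound and the sampler. **Section 5** applies the results to the published fits, and **Section 6** concludes.

## 2 Nuclear PDF Analysis Setup

### 2.1 Treatment of Normalization Uncertainties

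Let $e$ label independent datasets, with measurements that share a normalization grouped together. We write $D_e$ for the data and $T_e[f]$ for the predictions from the input PDFs $f$. Both are multiplied by $C_e^{-1/2}$, where $C_e$ is the fixed covariance matrix of statistical and additive systematic errors. With normalization factors $N_e$ of uncertainty $\sigma_e$,

$$
\chi^2=\sum_e\chi_e^2,\qquad \chi_e^2=|\rho_e|^2,\qquad
\rho_e=\Big(\frac{1-N_e}{\sigma_e},\;D_e-N_eT_e[f]\Big). \tag{1}
$$

The first entry of $\rho_e$ carries the index 0. If $\sigma_e=0$, we set $N_e=1$ and this entry to zero. The number of datasets with $\sigma_e>0$ is $K$.

Equation (1) is a strictly convex quadratic in each free $N_e$. By the Sherman–Morrison formula, its minimum over the normalizations is

$$
\chi_T^2[f]=\sum_e (D_e-T_e)^{\top}\big(1+\sigma_e^2T_eT_e^{\top}\big)^{-1}(D_e-T_e). \tag{2}
$$

This is the $T$-method function [9] used in Refs. [1,3–5]. The stationary points of (1) and (2) are in one-to-one correspondence.

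### 2.2 Experimental Data and Theoretical Framework

We call the data *linear* if every $T_e$ is an affine function of $f$. DGLAP evolution is linear, and the proton baseline is held fixed. Neutrino DIS on lead, and $W^\pm$, $Z$ and heavy-flavor production in $p$Pb collisions, are therefore linear at every perturbative order. These processes make up the whole `Pb-only` dataset. Ratios to a fixed deuteron are also linear, whereas ratios of two fitted nuclei are not.

### 2.3 Nuclear PDF Parameterization

Refs. [4,5] use, at the input scale $Q_0$,

$$
xf_i^{p/A}=c_0x^{c_1}(1-x)^{c_2}(1+c_3\sqrt x+c_4x),\qquad c_j=p_j+a_j\ln A. \tag{3}
$$

For $d_v$ there is an additional term $c_0c_5x^{c_6}\,xu_v$. The sum rules fix the valence and light-sea normalizations. Eight exponents are fitted, together with $a_3^{u_v}$ and $a_3^{d_v}$.

We also consider *linear families*

$$
f=f_0+\sum_{j=1}^d\theta_j\phi_j, \tag{4}
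$$

where $f_0$ obeys the sum rules and the $\phi_j$ do not contribute to them. An example is a polynomial of any degree in $\sqrt x$ multiplying fixed powers. We assume that different $\theta$ give different predictions. A Gaussian prior counts as a dataset with $\sigma_e=0$ and ensures this, so Gaussian processes on a grid with fixed hyperparameters are included.

## 3 Bayesian Formulation

This section assumes no linearity. Collect the PDF parameters and the free normalizations in $\vartheta\in\Theta\subset\mathbb R^m$, and the residuals in $\rho=(\rho_e)_e$. The Jeffreys prior [13] for (1) is

$$
J(\vartheta)=\sqrt{\det\big(\partial\rho^{\top}\partial\rho\big)}, \tag{5}
$$

where $\partial\rho$ is the Jacobian matrix. It does not involve the measured central values, and the measure $J\,d\vartheta$ is the same in all coordinates. Its total mass is generally infinite, so the existence of a posterior has to be proved.

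Call a function *elementary* if it is a finite composition of arithmetic operations, $\exp$, and $\ln$ and $\Gamma$ at positive arguments. Predictions computed from (3) with fixed evolution and interpolation grids are elementary, because they are rational in the grid values and in the Beta functions from the sum rules. This holds for any number of nuclei and includes ratio data. Normalization integrals computed by a fixed quadrature rule are also covered.

**Theorem 1 (Existence).** *Let $\Theta$ be an open set defined by finitely many elementary inequalities. Let $\rho$ be elementary and continuously differentiable on $\Theta$, with $J\not\equiv0$. Then there is a finite $\kappa$ such that, for all data and all $\beta>0$,*

$$
0<\int_\Theta e^{-\beta\chi^2/2}J\,d\vartheta\le\kappa\,(2\pi/\beta)^{m/2}. \tag{6}
$$

*Proof.* We use two published facts.

- There is an o-minimal structure on the real field in which $\exp$ and $\Gamma|_{(0,\infty)}$ are definable [14]. Elementary functions and their derivatives are then definable.
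- In a definable family of sets, the number of connected components is uniformly bounded [15, Ch. 3].

For each choice $I$ of $m$ components of $\rho$ and each $\zeta\in\mathbb R^m$, consider

$$
Z_I(\zeta)=\{\vartheta\in\Theta:\ \rho_I(\vartheta)=\zeta,\ \det\partial\rho_I(\vartheta)\neq0\}.
$$

By the inverse function theorem its points are isolated, so each is a connected component. Hence $\#Z_I(\zeta)\le k_I$ for some $k_I$ independent of $\zeta$. Changing the data only translates $\rho$ and leaves $k_I$ unchanged.

The Cauchy–Binet formula gives $J\le\sum_I|\det\partial\rho_I|$, and $\chi^2\ge|\rho_I|^2$ for every $I$. Changing variables with multiplicity,

$$
\int_\Theta e^{-\beta\chi^2/2}J\,d\vartheta
\le\sum_I\int_{\mathbb R^m}e^{-\beta|\zeta|^2/2}\,\#Z_I(\zeta)\,d\zeta
\le\Big(\sum_Ik_I\Big)(2\pi/\beta)^{m/2}.
$$

The integral is positive because $J$ is continuous and not identically zero. ∎

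The counting step is the standard way of bounding volumes in tame geometry [16].

With $\beta=1$, the theorem shows that $e^{-\chi^2/2}J\,d\vartheta$ defines a posterior for both fits of Refs. [4,5]. With $\beta<1$, it shows that all posterior moments of $\chi^2$ are finite. If cutoffs are imposed and then removed, the truncated posteriors converge in total variation to this posterior. Section 5 shows that the flat prior has no such limit.

## 4 Methodology

Throughout this section the data are linear.

### 4.1 Structure of the Likelihood

Introduce $s_e=1/N_e>0$ and call $X=(f,s)$ a *configuration*. The vector

$$
z_e=s_e\rho_e=\Big(\frac{s_e-1}{\sigma_e},\;s_eD_e-T_e[f]\Big) \tag{7}
$$

is affine in $X$. To each dataset we assign the number

$$
t_e(X)=\sigma_e\big(|z_e|+z_{e,0}\big)=\frac{\sigma_e\sqrt{\chi_e^2}+1-N_e}{N_e}\ \ge0, \tag{8}
$$

which needs only the usual output of a fit.

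Fix a reference configuration $X^*$, and for any other $X$ define

$$
\nu_e=\frac{N_e}{N_e^*},\qquad y_e=\frac{s_e-s_e^*}{s_e^*},\qquad v_e=\frac{z_e-s_e\rho_e^*}{s_e^*}.
$$

Both $y_e$ and $v_e$ are linear in $X-X^*$. Direct substitution gives

$$
\rho_e=\rho_e^*+\nu_ev_e,\qquad \nu_e=\frac1{1+y_e}=1-\nu_ey_e,\qquad y_e=\sigma_es_e^*v_{e,0}. \tag{9}
$$

The first relation gives $\chi_e^2-\chi_e^{*2}=\nu_e^2|v_e|^2+2\nu_e\,\rho_e^*\cdot v_e$. Inserting the other two in the last term yields the exact identity

$$
\chi^2(X)-\chi^2(X^*)=2\sum_e\rho_e^*\cdot v_e+\sum_e v_e^{\top}\big(\nu_e^2-\nu_eB_e\big)v_e. \tag{10}
$$

Here $B_e=\sigma_e(\hat e_0z_e^{*\top}+z_e^*\hat e_0^{\top})$, and $\hat e_0$ is the unit vector of the entry with index 0. The nonzero eigenvalues of $B_e$ are among $\sigma_e(z^*_{e,0}\pm|z_e^*|)$, so its largest eigenvalue is $t_e(X^*)$.

The first sum in (10) is the differential of $\chi^2$ at $X^*$. The second-order Taylor term, or Hessian form, is

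$$
Q=\sum_ev_e^{\top}(1-B_e)v_e. \tag{11}
$$

**Proposition 2 (Absence of barriers).**

*(a) On the segment between any two configurations, each $\chi_e^2$ is at most the larger of its two endpoint values.*

*(b) The set $\mathcal A=\{X:\ t_e(X)\le1\text{ for all }e\}$ is convex, and $\chi^2$ is convex on it.*

*Proof.* (a) On $X_\lambda=(1-\lambda)X_0+\lambda X_1$,

$$
\rho_e(X_\lambda)=\frac{(1-\lambda)s_e^{(0)}\rho_e(X_0)+\lambda s_e^{(1)}\rho_e(X_1)}{(1-\lambda)s_e^{(0)}+\lambda s_e^{(1)}},
$$

which is a convex combination of the endpoint residuals.

(b) By (8), $t_e$ is a convex function of the affine vector $z_e$, so $\mathcal A$ is convex. Taking any point of $\mathcal A$ as $X^*$ in (11) gives $Q\ge0$. ∎

Both bounds carry over to (2). We take the fitted normalizations, assumed positive, at the endpoints; refitting them in between can only lower each $\chi^2_e$. In particular, any two fits $f^{(0)}$ and $f^{(1)}$ with all $t_e\le1$ obey

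$$
\chi_T^2\big[(1-\lambda)f^{(0)}+\lambda f^{(1)}\big]\le(1-\lambda)\chi_T^2[f^{(0)}]+\lambda\chi_T^2[f^{(1)}]. \tag{12}
$$

This holds whatever their functional form, and the mixture obeys the sum rules.

### 4.2 Uniqueness of the Minimum

For a linear family, it is enough to evaluate (8) at one point.

**Theorem 3 (Uniqueness test).** *Let $X^*$ be a stationary point of $\chi^2$ in a linear family. Write $t_e=t_e(X^*)$ and $\Delta\chi^2=\chi^2-\chi^2(X^*)$, and suppose that $t=\max_et_e<1$.*

*(a) Every $X\ne X^*$ with $\nu_e>t_e$ for all $e$ has $\Delta\chi^2>0$.*

*(b) There is no other stationary point with $\nu_e>\nu_c(t_e)$ for all $e$, where*

$$
\nu_c(t)=\tfrac14\big(t+\sqrt{t^2+8t}\,\big). \tag{13}
$$

*(c) For $0<\delta<1-t$, in the window $W=\{|\nu_e-1|\le\delta\text{ for all }e\}$ and for all $\theta\in\mathbb R^d$,*

$$
r_-Q\le\Delta\chi^2\le r_+Q,\qquad r_\pm=(1\pm\delta)\Big(1\pm\frac{\delta}{1-t}\Big). \tag{14}
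$$

*(d) For every $t\in(0,1)$, neither the threshold in (a) nor that in (b) can be lowered.*

*Proof.* Stationarity removes the first sum in (10). If all $v_e$ vanish, then (9) and (7) show that the normalizations and predictions equal those at $X^*$, so $X=X^*$.

Along the ray $X^*+\lambda(X-X^*)$, the vector $v_e$ becomes $\lambda v_e$ and $\nu_e$ becomes $\nu=1/(1+\lambda y_e)$. Expand each $v_e$ in eigenvectors of $B_e$. Then $\Delta\chi^2$ is a sum, with nonnegative coefficients not all zero, of terms

$$
g(\lambda)=\lambda^2\nu(\nu-b),\qquad b\le t_e.
$$

Using $d(\lambda\nu)/d\lambda=\nu^2$, we find

$$
g'(\lambda)=\lambda\nu\,\big[2\nu^2-b(1+\nu)\big]. \tag{15}
$$

(a) If $\nu_e>t_e$, then $g(1)>0$.

(b) The positive root of $2\nu^2-t_e(1+\nu)$ is $\nu_c(t_e)$. Above it $g'(1)>0$, so $X$ is not stationary.

(c) The corresponding term of $Q$ is $1-b$, and

$$
\frac{g(1)}{1-b}=\nu_e\Big(1+\frac{\nu_e-1}{1-b}\Big).
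$$

This lies in $[r_-,r_+]$ because $1-b\ge1-t$.

(d) Take one parameter $\theta$, two datasets and a large constant $M$. The first dataset has normalization uncertainty $\sigma$, with $\sigma D=(t,M)$ and $\sigma T=(-\theta,\,M+M\theta)$. The second has none, and has the single residual $(\theta/M-tM)/\sigma$. Relative to the point $\theta=0$, $N=1$,

$$
\sigma^2\Delta\chi^2=\nu^2\big[y^2+\theta^2+M^2(y-\theta)^2\big]-2t\nu y\theta+\theta^2/M^2.
$$

That point is stationary and has $t_1=t$.

Minimize this quadratic over $\theta$. As $M\to\infty$, the result tends to $2y^2\nu(\nu-t)$, uniformly on compact sets of $y>-1$. The limit is negative for $\nu<t$, and by (15) it has a strict local maximum at $\nu=\nu_c(t)$. For large $M$ there are therefore better fits arbitrarily close to $\nu=t$, and a stationary point arbitrarily close to $\nu_c(t)$. ∎

The theorem places no restriction on the PDF parameters or the $\chi^2$ of a competing minimum. As an illustration, a dataset with $\chi_e^2=900$, $\sigma_e=2\%$ and $N_e^*=1$ has $t_e=0.6$ and $\nu_c=0.72$. Reaching that threshold means moving its normalization by 14 standard deviations. With $\chi_e^2=50$ and $\sigma_e=3.5\%$, one has $t_e\simeq0.25$ and $\nu_c\simeq0.42$.

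The test can be strengthened when all predictions for a dataset lie in a proper linear subspace. Replacing $D_e$ by its orthogonal projection on that subspace lowers $\chi_e^2$ by a constant. The posterior is unchanged, and the reduced $\chi_e^2$ may be used in (8).

### 4.3 Uncertainty Estimation

Keep the assumptions of Theorem 3, and choose $\delta>0$ with $1-\delta>\nu_c(t)$. Since $\nu_c(t)\ge t$, part (c) applies. Define

$$
\Delta(\theta)=\min_W\Delta\chi^2,\qquad p=2(1-\delta)-\frac{t\delta}{1-\delta-t}>0. \tag{16}
$$

The function $\Delta$ is the increase of (2) whenever the fitted normalizations lie in $W$. The window does not cut off a flat direction. Indeed, (9) and (10) give, on $W$,

$$
\Delta\chi^2\ge\sum_{e:\,\sigma_e>0}\Big(1-\frac{t_e}{\nu_e}\Big)\frac{(N_e-N_e^*)^2}{\sigma_e^2}.
$$

**Theorem 4 (Tolerance).** *Let $\Omega\subset\mathbb R^d$ be convex, have nonempty interior and contain $\theta^*$. Under the posterior proportional to $e^{-\Delta/2}$ on $\Omega$, for every $\tau>0$,*

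$$
P(\Delta\le\tau)\ \ge\ P\big(\chi^2_{2d/p}\le\tau\big), \tag{17}
$$

*where $\chi^2_k$ is a chi-squared variable with $k$ degrees of freedom. With at least this probability, all observables linear in the PDFs simultaneously satisfy*

$$
|\mathcal O-\mathcal O^*|\le\sqrt{\tau/r_-}\;\Delta_1\mathcal O, \tag{18}
$$

*where $\Delta_1\mathcal O$ is the Hessian uncertainty of (2) at unit tolerance.*

*Proof.* From (15),

$$
\frac{\lambda g'}{g}=2\nu-\frac{b(1-\nu)}{\nu-b}.
$$

For $1-\delta\le\nu\le1$ and $b\le t$, this is at least $p$. For $\nu\ge1$, we have $b/(\nu-b)>-1$, so it is at least $\nu+1\ge p$. Integrating gives $g(\lambda)\le\lambda^pg(1)$ for $0\le\lambda\le1$. Since $W$ is a box in $y$ containing the origin, it follows that

$$
\Delta\big(\theta^*+\lambda(\theta-\theta^*)\big)\le\lambda^p\Delta(\theta).
$$

Let $V(q)$ be the volume of $\{\theta\in\Omega:\Delta\le q\}$. It is finite and positive for $q>0$ by (14). Contracting this set toward $\theta^*$ gives $V(\lambda^pq)\ge\lambda^dV(q)$. With $V_0(q)=V(\tau)(q/\tau)^{d/p}$, we thus have $V\ge V_0$ below $\tau$ and $V\le V_0$ above it.

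The unnormalized posterior masses of $\{\Delta\le\tau\}$ and $\{\Delta>\tau\}$ are

$$
e^{-\tau/2}V(\tau)+\frac12\int_0^\tau e^{-q/2}V(q)\,dq,\qquad
\frac12\int_\tau^\infty e^{-q/2}\,[V(q)-V(\tau)]\,dq.
$$

Replacing $V$ by $V_0$ cannot increase the first or decrease the second. For $V_0$, the density of $q$ is proportional to $q^{d/p-1}e^{-q/2}$, which proves (17).

Finally, (14) gives $\Delta\ge r_-\min_yQ$, and $\min_yQ$ is the Hessian form of (2). The Cauchy–Schwarz inequality then gives (18). ∎

The volume comparison adapts an argument familiar for log-concave densities [17]. The set $\Omega$ can impose positivity of PDFs or cross sections, provided the best fit satisfies it.

For $t=0.25$ and $\delta=0.1$, one finds $p=1.76$ and $r_-=0.78$. In a linear family with 36 parameters, $\tau=53$ is then guaranteed to enclose at least 90% of the posterior. The asymptotic value used in Ref. [1] is 47.2.

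### 4.4 Sampling Algorithm

Let $G_e=\partial T_e/\partial\theta$ and $H(y)=\sum_eN_e^2G_e^{\top}G_e$. We take a prior uniform in $y$ on $W$ and, at fixed $y$, the Jeffreys prior for $\theta$:

$$
\pi(\theta,y)\propto\sqrt{\det H(y)}\;e^{-\chi^2/2},\qquad y\in W,\quad\theta\in\mathbb R^d. \tag{19}
$$

The determinant cancels the volume factor from integrating over $\theta$, a device also used in cosmology [18]. Without it, a normalization $N$ common to all data would acquire the weight $N^{-d}$, and hence a shift that grows with the number of parameters.

Define $\Phi(y)=\min_\theta\Delta\chi^2$, attained at $\hat\theta(y)$ and found by one linear solve. Define also the positive quadratic form $S(y)=\min_\theta Q$. The algorithm is:

1. Draw $y$ from the Gaussian density proportional to $e^{-r_-S(y)/2}$ until $y\in W$.
2. Accept $y$ with probability $e^{-[\Phi(y)-r_-S(y)]/2}$. Otherwise return to step 1.
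3. Draw $\theta$ from $\mathcal N\big(\hat\theta(y),H(y)^{-1}\big)$.

**Theorem 5 (Exact sampling).** *Under the assumptions of Theorem 3(c), the algorithm returns independent samples with exactly the distribution (19). The expected number of visits to step 2 per sample is at most $(r_+/r_-)^{K/2}$.*

*Proof.* At fixed $y$,

$$
\Delta\chi^2=\Phi(y)+(\theta-\hat\theta)^{\top}H(y)(\theta-\hat\theta).
$$

Step 3 therefore draws from the conditional distribution, and the marginal of (19) is proportional to $e^{-\Phi/2}$. Minimizing (14) over $\theta$ gives $r_-S\le\Phi\le r_+S$ on $W$. Hence steps 1 and 2 form a valid rejection sampler for that marginal.

Set $\lambda=\sqrt{r_-/r_+}$. Since $\lambda W\subset W$,

$$
\int_We^{-\Phi/2}dy\ge\int_{\lambda W}e^{-r_+S/2}dy=\lambda^K\int_We^{-r_-S/2}dy.
$$

The acceptance probability in step 2 is thus at least $\lambda^K$. ∎

By (9) and (11), the covariance in step 1 is bounded by the diagonal matrix with entries $\sigma_e^2s_e^{*2}/[r_-(1-t)]$. The expected number of draws in that step is therefore also bounded independently of $d$. The theory code is run $d+1$ times in total, to tabulate $T_e[f_0]$ and $G_e$. No burn-in, thinning or convergence test is needed.

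The bound is exponential in $K$; for the values in Section 4.3 it is about $1.6^{K/2}$. For large $K$ there is an alternative. By Proposition 2, the posterior with a flat prior on $\mathcal A$ is log-concave in $(\theta,s)$, so the polynomial-time samplers for log-concave densities [19] apply to it.

## 5 Results and Discussion

We now return to the nonlinear form (3). All numbers in this section are either quoted from Ref. [4] or evaluated from its tabulated parameters with the formulas below.

### 5.1 Pb-only Analysis

#### Structure of the up-valence posterior

For the $u_v$ coefficients, define with the Beta function $\mathrm B$

$$
I_0=\mathrm B(c_1,c_2+1)+c_4\mathrm B(c_1+1,c_2+1),\qquad I_1=\mathrm B(c_1+\tfrac12,c_2+1),
$$

and the two shapes of unit integral

$$
h_0=\frac{x^{c_1-1}(1-x)^{c_2}(1+c_4x)}{I_0},\qquad h_1=\frac{x^{c_1-1/2}(1-x)^{c_2}}{I_1}.
$$

The number sum rule reads $c_0(I_0+c_3I_1)=2$, and the baseline has $p_3=0$. Writing $a_3=a_3^{u_v}$, we obtain

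$$
u_v=2\,[\,wh_0+(1-w)h_1\,],\qquad w=\frac{1}{1+a_3/a_*},\qquad a_*=\frac{I_0}{I_1\ln A}. \tag{20}
$$

Thus $a_3\to+\infty$ and $a_3\to-\infty$ give *the same PDF*, namely the regular point $w=0$.

At the published best fit, $c_1=0.39376$, $c_2=3.45112$ and $c_4=3.4609$. These give $I_0/I_1=5.77$ and $a_*=1.08$, and the following correspondence.

| In terms of $a_3$ | In terms of $w$ |
|---|---|
| Baseline value, $a_3=0$ | $w=1$ |
| Best fit, $a_3=-75.97$ | $w=-0.014$ |
| Pole of the normalization, $a_3=-1.08$ | $w=\pm\infty$ |
| Outer 90% of the prior range | $0.0036\lesssim\lvert w\rvert<0.038$ |
| Region removed by the cutoff | $\lvert w\rvert\lesssim0.0036$ |

The pole lies at the narrow $\chi^2$ barrier reported near $a_3=0$. The two sampled populations sit on either side of $w=0$, and the strip between them is the one removed by the cutoff.

The absence of a barrier across this strip follows from Proposition 2. Hold the eight exponents and $c_0^{d_v}$ fixed, and solve the $d_v$ sum rule for $c_3^{d_v}$. Then $u_v$ and $d_v$ are affine in $w$, and by the momentum sum rule so is the sea. Varying $w$ therefore traces a straight line of PDFs inside the ten-parameter family, completed at $w=0$.

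By Proposition 2(a), between a point with $w<0$ and one with $w>0$ on this line, no dataset is described worse than at the worse endpoint. This requires only positive fitted normalizations. If both endpoints have all $t_e\le1$, the total $\chi_T^2$ also obeys (12).

#### Dependence on the cutoff

A flat prior in $a_3$ equals $a_*\,dw/w^2$, which is not integrable at $w=0$. Its effect can be determined for arbitrary data.

**Proposition 6.** *Let the other nine parameters $\xi$ be uniform on a compact box on which the model is regular at $w=0$. Let $a_3$ be uniform on $[-L,L]$, and set $U=a_3/L$. Then the posterior of $(\xi,U)$ is within total variation distance $O(\ln L/L)$ of a product distribution. In it, $U$ is uniform on $[-1,1]$, and $\xi$ follows the posterior of the nine-parameter model $w=0$.*

*Proof.* Write $\ell=e^{-\chi_T^2/2}\le1$, and let $\ell_0(\xi)>0$ be its value at $w=0$. The function $\ell$ is smooth in $(\xi,w)$ near $w=0$. Hence $|\ell-\ell_0|\le C/|a_3|$ for large $|a_3|$, uniformly in $\xi$, and $|\ell-\ell_0|\le1$ elsewhere. It follows that

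$$
\int d\xi\int_{-1}^1dU\,|\ell(\xi,LU)-\ell_0(\xi)|=O(\ln L/L).
$$

Normalizing both densities proves the claim. ∎

The same estimate applies to the bounded functions $\ell^2$ and $\chi_T^2\ell$. For the two signs of $a_3$, the population ratio and the mean likelihood ratio therefore tend to 1, and the difference of mean $\chi^2$ tends to 0. This happens *for every dataset*. Ref. [4] finds 1.14, 1.15 and 0.34, respectively, and infers two competing modes. Values near these limits are not evidence for that conclusion.

#### Nuclear PDFs and uncertainty estimates

At fixed exponents, (20) gives for the bound proton at $Q_0$

$$
\frac{u_v}{u_v|_{w=0}}-1=w\Big(\frac{I_1}{I_0}\frac{1+c_4x}{\sqrt x}-1\Big),\qquad w\simeq\frac{a_*}{LU}. \tag{21}
$$

At $x=10^{-4}$ and $L=300$, this is approximately $0.059/U$. The replicas must then form two branches, separated by an empty gap of $\pm5.9\%$. Two such branches at small $x$ are reported in Ref. [4].

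For uniform $U$, the central 68.3% interval corresponds to $|U|\ge0.317$, which gives $\pm19\%$. With $L=3000$ it would be $\pm1.9\%$. In this regime, the contribution of $a_3$ to the percentile band is set by the cutoff and not by the data.

The prior (5) removes this dependence. It is continuous across $w=0$, and in terms of $a_3$ it contains the factor $|dw/da_3|\sim a_*/a_3^2$.

For the secondary $d_v$ region of Ref. [4], Eq. (12) gives a conditional result. Suppose that a point of this region and the best fit both have all $t_e\le1$. Then any admixture of the best fit lowers the $\chi_T^2$ of that point. It is therefore not a local minimum among all PDFs, and can be one only because the form (3) excludes such mixtures.

### 5.2 Multi-nuclei Analysis

The mechanism noted for protons in Ref. [3] also affects $a_3^{d_v}$, which has an unbounded flat prior in both nuclear fits. As $a_3^{d_v}\to\pm\infty$, the $d_v$ distribution of every nucleus with $A>1$ tends to its own shape $h_1$. Take a small box of the other parameters on which the limiting predictions are finite and continuous. There the likelihood tends uniformly to a positive function, so its integral over $a_3^{d_v}$ diverges.

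Neither flat-prior posterior is therefore normalizable as specified, even with the cutoff on $a_3^{u_v}$. The plateau may be too remote for a finite chain to reach, in which case the samples describe an implicitly truncated distribution. Theorem 1 supplies a proper posterior for the same model, including its ratio data.

### 5.3 Comparison Between Pb-only and Multi-nuclei Fits

The two published best fits have $c_3^{u_v}=-405.5$ and $1.65$. In the regular coordinate these are $w=-0.014$ and $w=0.74$. The flat prior density $a_*/w^2$ favors the first over the second by a factor of about $3\times10^3$ before any data are used. Comparisons of the two sampled ensembles thus contain a prior effect in addition to the effect of the $A$-dependence.

## 6 Conclusion

We have shown that nonlinear single-nucleus and multi-nuclei fits have a proper, coordinate-independent posterior with no cutoff. For linear data and linear families of any dimension, the numbers $t_e$ at one stationary point certify uniqueness of the minimum, with sharp thresholds. They also give a guaranteed tolerance and an exact sampler, with the normalizations left floating. The up-valence bimodality reported for lead is produced by the coordinate $a_3^{u_v}$ and its cutoff, and the two regions join at $w=0$.

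Several limitations remain. We have not refitted the data or evaluated $t_e$ on the actual datasets, which requires their individual $\chi_e^2$ and fitted normalizations. Theorems 3–5 do not cover freely varying exponents or ratios of two fitted nuclei. For those, Theorem 1 guarantees existence but not a single mode. The results on the up-valence split and on the cutoff apply to the published ten-parameter model itself and do not depend on the outcome of the test.

## References

[1] K. Greve *et al.* (nCTEQ), arXiv:2610.13633.

[2] M. N. Costantini, M. Madigan, L. Mantani and J. M. Moore, arXiv:2404.10056; M. N. Costantini, arXiv:2606.28492.

[3] P. Risse, N. Derakhshanian, T. Ježo, K. Kovařík and A. Kusina, Phys. Rev. D 113 (2026) 054049, arXiv:2510.16158.

[4] N. Derakhshanian, *Global Analysis of Nuclear Parton Distribution Functions using Markov Chain Monte Carlo*, PhD thesis, arXiv:2610.37254.

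[5] N. Derakhshanian, P. Risse, T. Ježo, M. Klasen, K. Kovařík and A. Kusina, arXiv:2603.13150.

[6] M. N. Costantini *et al.*, JHEP 04 (2026) 068, arXiv:2507.16913.

[7] L. Del Debbio, T. Giani, L. Mantani and M. Ubiali, arXiv:2612.28921.

[8] R. D. Ball *et al.* (NNPDF), JHEP 05 (2010) 075.

[9] K. F. Muzakka *et al.*, arXiv:2204.13157.

[10] G. Lee, J. R. Arrington and R. J. Hill, arXiv:1505.01489.

[11] F. Kahl, *Multiple view geometry and the $L_\infty$-norm*, Proc. ICCV (2005).

[12] R. Hartley and Y. Seo, *Verifying global minima for $L_2$ minimization problems*, Proc. CVPR (2008); C. Olsson, F. Kahl and R. Hartley, *Projective least-squares: global solutions with local optimization*, Proc. CVPR (2009).

[13] H. Jeffreys, Proc. R. Soc. Lond. A 186 (1946) 453.

[14] L. van den Dries and P. Speissegger, Proc. London Math. Soc. 81 (2000) 513.

[15] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press (1998).

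[16] Y. Yomdin and G. Comte, *Tame Geometry with Application in Smooth Analysis*, Springer (2004).

[17] A. T. Kalai and S. Vempala, Math. Oper. Res. 31 (2006) 253.

[18] B. Hadzhiyska *et al.*, arXiv:2301.11895.

[19] L. Lovász and S. Vempala, Random Struct. Algorithms 30 (2007) 307.
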